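# The finite SU(2) oscillator is the Euler vector field in the Bernstein basis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miki, Post, Vinet and Zhedanov constructed a superintegrable oscillator on a triangular lattice, with SU(2) symmetry and with the Rahman and Tratnik polynomials as wavefunctions. We give a short, self-contained proof of their results. The Bernstein operator turns the ladder operators into multiplication and differentiation, the Hamiltonian into $z_1\partial_1+z_2\partial_2$, and both families of polynomials into monomials. The proof uses only the trinomial theorem, the product rule and a first-order Taylor expansion.

## 1. Previous proofs and what is new

The main theorem of [1] says that a certain difference operator on a triangle factorizes into ladder operators and has SU(2) symmetry. The polynomials of Hoare and Rahman [2] and those of Tratnik [3] are eigenbases, related by an SU(2) automorphism. There is an anisotropic version, and the continuum limit is the usual oscillator.

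The proof in [1] imports the difference equations of both families [4, 5] and the norms of the Rahman polynomials. It checks the operator identities by calculation in four parameters. Its Hermite limit uses Stirling's formula and the uniqueness of square-integrable solutions of Hermite's equation.

The simplest later route I know uses the work of Genest, Vinet and Zhedanov [6]. They realize the polynomials as matrix elements of SO(3) on the states of a three-dimensional oscillator. Closely related are Griffiths' generating function [7], developed in [8, 9, 10], and the Lie-algebraic models of Iliev and Terwilliger [4] and Iliev [11]. Iliev and Xu [12] obtain discrete superintegrable systems of this type as limits of a Hahn system.

**What is new is the proof.** We conjugate the whole model to calculus in the plane. A single identity, formula (9) below, then identifies both families term by term from their definitions.

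| Step | Best earlier argument | Here |
|---|---|---|
| Ladder relations | Construct a unitary SO(3) representation, solve for the vacuum amplitude and divide by it [6] | The two identities (8) |
| Rahman series | Derive a generating function [6] and extract its coefficients [8], [9, Prop. 1] | Apply (9) |
| Tratnik product | An addition formula for two rotations [6], or known orthogonality and a comparison of leading terms [9, Prop. 2] | Apply (9) |
| Hermite limit | Norms, Stirling and ODE uniqueness [1], or a limit of generating functions, as in the Meixner case [13] | One Taylor expansion, for operators and polynomials together |

The proof also supplies three points that [1] does not write out: an anisotropic integral that preserves the lattice, the independence of the integrals, and a rate of convergence.

The ingredients have precedents. The Bernstein identities are classical [14]. The Rahman half of Lemma 2 is equivalent to [11, Theorem 5.1] and to a transform formula in [9, §2.1]. The symmetric form (1) of the ladder operators agrees with [6, §3] up to normalization. Replacing powers by falling powers is a known method of discretization [15], and Hahn polynomials are known to be Bernstein coefficients of Jacobi polynomials (see [16]). None of these results is assumed below.

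## 2. The model and the theorem

Write $t^{\underline k}=t(t-1)\cdots(t-k+1)$, so that the Pochhammer symbol satisfies $(-t)_k=(-1)^k t^{\underline k}$.

**The lattice.** Let $V_N$ be the space of complex functions on the triangle
$$\{\mathbf x=(x_0,x_1,x_2)\in\mathbb Z_{\ge0}^3:\ x_0+x_1+x_2=N\},\qquad x=x_1,\quad y=x_2 .$$
Put $T_jf(\mathbf x)=f(\mathbf x+e_j)$. Then $T_j$ maps $V_N$ to $V_{N-1}$, and $x_jT_j^{-1}$ maps $V_{N-1}$ to $V_N$. No boundary condition is needed, because $x_j$ vanishes when $\mathbf x-e_j$ leaves the lattice.

**Frames.** Take a plane with coordinates $X,Y$, and put $(X_0,X_1,X_2)=(1-X-Y,X,Y)$. Every affine function is $z=\sum_j z[j]X_j$, where $z[j]$ is its value at the $j$th vertex of the unit triangle.

Fix a point $\eta$ with coordinates $X_j=\eta_j>0$, and set
$$(z,w)=\sum_j\eta_j\,z[j]\,w[j].$$
A *frame* is a pair of nonzero real affine functions $z_1,z_2$ such that $1,z_1,z_2$ are orthogonal. Since $z_i(\eta)=(z_i,1)=0$, a frame is a coordinate system with origin $\eta$. Write
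$$\partial_i=\partial/\partial z_i,\qquad \nu_i=(z_i,z_i),\qquad \gamma_{ij}=\eta_jz_i[j]/\nu_i .$$

**The operators.** Given a frame, define
$$A_i^+=\sum_j z_i[j]\,x_jT_j^{-1},\qquad A_i^-=\sum_j\gamma_{ij}T_j. \tag{1}$$
On $V_N$, put $E_{ik}=A_i^+A_k^-$, $\Lambda_i=E_{ii}$, $\mathfrak h=\Lambda_1+\Lambda_2$, and
$$J_1=\tfrac12(E_{12}+E_{21}),\qquad J_2=\tfrac1{2\mathrm i}(E_{12}-E_{21}),\qquad J_3=\tfrac12(\Lambda_1-\Lambda_2).$$

**The two families.** For $m+n\le N$, the Rahman polynomials are
$$K^N_{m,n}=\sum_{i+j+k+l\le N}\frac{(-m)_{i+j}(-n)_{k+l}(-x)_{i+k}(-y)_{j+l}}{i!\,j!\,k!\,l!\,(-N)_{i+j+k+l}}\,u_1^iv_1^ju_2^kv_2^l, \tag{2}$$
where
$$u_1\eta_1+v_1\eta_2=u_2\eta_1+v_2\eta_2=u_1u_2\eta_1+v_1v_2\eta_2=1. \tag{3}$$
Conditions (3) say exactly that $z_i=1-u_iX-v_iY$ is a frame. We call it the *Rahman frame*.

With $q=\eta_2/(1-\eta_1)$, the Tratnik polynomials are
$$\widetilde K^N_{m,n}=\frac{k_m(x;\eta_1,N-n)\,k_n(y;q,N-x)}{(-N)_{m+n}},\qquad k_n(x;p,M)=\sum_{a=0}^n\frac{(-n)_a(-x)_a(a-M)_{n-a}}{a!\,p^a}. \tag{4}$$
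The *Tratnik frame* is $w_1=1-X/\eta_1$, $w_2=1-X-Y/q$. Its vertex values are $(1,\,1-1/\eta_1,\,1)$ and $(1,\,0,\,-\eta_0/\eta_2)$, so it is indeed a frame.

**Theorem.** *The following hold for every frame.*

**(a) Ladder operators.** *We have $[A_i^-,A_k^+]=\delta_{ik}$ and $[A_1^+,A_2^+]=[A_1^-,A_2^-]=0$. The space $V_N$ has a basis $P^N_{m,n}$, $m+n\le N$, with $P^N_{0,0}=1$ and*
$$A_1^+P^{N}_{m,n}=(N+1)P^{N+1}_{m+1,n},\qquad A_1^-P^N_{m,n}=\tfrac mN P^{N-1}_{m-1,n},\qquad \Lambda_1P^N_{m,n}=mP^N_{m,n}.$$
*The operators $A_2^\pm,\Lambda_2$ act likewise on $n$. For the Rahman frame $P=K$, and for the Tratnik frame $P=\widetilde K$.*

**(b) Symmetry.** *The Hamiltonian does not depend on the frame:*
$$\mathfrak h=\sum_{j\ne k}\eta_k\,x_j\,(1-T_j^{-1}T_k). \tag{5}$$
*It commutes with $J_1,J_2,J_3$. These satisfy $[J_1,J_2]=\mathrm iJ_3$ and its cyclic permutations, and $J_1^2+J_2^2+J_3^2=\frac{\mathfrak h}2(\frac{\mathfrak h}2+1)$. For $0\le d\le N$, the $P^N_{m,n}$ with $m+n=d$ span the eigenspace $\mathfrak h=d$, which is irreducible of spin $d/2$.*

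**(c) Unitarity.** *The $P^N_{m,n}$ are orthogonal for the weight $\omega(\mathbf x)=N!\prod_j\eta_j^{x_j}/x_j!$, with squared norms $m!\,n!\,\nu_1^m\nu_2^n/N^{\underline{m+n}}$. The $\Lambda_i$ are self-adjoint. So are the $J_i$ if the frame is orthonormal.*

**(d) Change of family.** *An element of the SU(2) symmetry group conjugates the Rahman pair $(\Lambda_1,\Lambda_2)$ to the Tratnik pair. It sends each $K^N_{m,n}$ to a multiple of $\widetilde K^N_{m,n}$.*

**(e) Superintegrability.** *Let $\kappa_1\kappa_2\neq0$. The Hamiltonian $\kappa_1\Lambda_1+\kappa_2\Lambda_2$ has the eigenbasis $P^N_{m,n}$ and the commuting integrals $\Lambda_1,\Lambda_2$. If $\kappa_1/\kappa_2$ is rational, it also commutes with a difference operator $I$ that is independent of them: no nontrivial polynomial relation $\sum_r I^rF_r(\Lambda_1,\Lambda_2)=0$ holds for all $N$.*

**(f) Continuum limit.** *Scale the frame to be orthonormal. At level $N$, use the variables $s_1,s_2$ given by*
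$$x_j=N\eta_j+\sqrt{2N}\,\eta_j\sum_i z_i[j]s_i,\qquad\text{equivalently}\qquad s_i=\frac1{\sqrt{2N}}\sum_jz_i[j]x_j. \tag{6}$$
*As $N\to\infty$, on polynomials in $s_1,s_2$ of bounded degree,*
$$\sqrt{2/N}\,A_i^+\to2s_i-\partial_{s_i},\qquad \sqrt{N/2}\,A_i^-\to\tfrac12\partial_{s_i},\qquad E_{ik}\to(s_i-\tfrac12\partial_{s_i})\partial_{s_k}.$$
*For fixed $m,n$, with $H_m$ the Hermite polynomials,*
$$\sqrt{2^{m+n}N^{\underline{m+n}}}\;P^N_{m,n}\to H_m(s_1)H_n(s_2).$$
*All limits are coefficientwise, with error $O(N^{-1/2})$.*

Independence in (e) has to refer to all $N$, since any single matrix satisfies a polynomial equation. In (f), the limit of $\Lambda_i$ is the oscillator $\frac12(-\partial_{s_i}^2+s_i^2-1)$ conjugated by its ground state. Section 5 converts these statements to the parameters of [1].

## 3. Two lemmas

Let $\Pi_N$ be the space of polynomials in $X,Y$ of degree at most $N$. The Bernstein operator $B:V_N\to\Pi_N$ is
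$$Bf=\sum_{\mathbf x}f(\mathbf x)\,\beta_{\mathbf x},\qquad \beta_{\mathbf x}=\frac{N!}{x_0!\,x_1!\,x_2!}X_0^{x_0}X_1^{x_1}X_2^{x_2}.$$
The trinomial theorem gives $B1=1$. Expanding $X^aY^b=X^aY^b(X_0+X_1+X_2)^{N-a-b}$ shows that $B$ is onto. The dimensions agree, so $B$ is bijective.

For an affine function $z$, put $z^+=\sum_jz[j]\,x_jT_j^{-1}$. Thus $A_i^+=z_i^+$.

**Lemma 1.** *For $f\in V_{N-1}$ and $g\in V_N$,*
$$B(z^+f)=Nz\,Bf,\qquad B(A_i^-g)=N^{-1}\partial_i\,Bg .$$
*Hence $BE_{ik}B^{-1}=z_i\partial_k$.*

*Proof.* Expanding $X_j$ in the orthogonal basis $1,z_1,z_2$ gives
$$X_j=\eta_j+\gamma_{1j}z_1+\gamma_{2j}z_2, \tag{7}$$
so $\partial_iX_j=\gamma_{ij}$. The definition of $\beta_{\mathbf x}$ and the product rule give
$$x_j\beta_{\mathbf x}=NX_j\,\beta_{\mathbf x-e_j},\qquad \partial_i\beta_{\mathbf x}=N\sum_j\gamma_{ij}\,\beta_{\mathbf x-e_j}, \tag{8}$$
where $\beta$ is zero if an index is negative. Multiply the first identity by $z[j]f(\mathbf x-e_j)$ and sum over $j$ and $\mathbf x$. Multiply the second by $g(\mathbf x)$ and sum over $\mathbf x$. ∎

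**Lemma 2.** *For the Rahman frame $z$ and the Tratnik frame $w$,*
$$BK^N_{m,n}=z_1^mz_2^n,\qquad B\widetilde K^N_{m,n}=w_1^mw_2^n .$$

*Proof.* Let $a+b+c\le N$, and start from $1\in V_{N-a-b-c}$. Applying $(1-X)^+=x_0T_0^{-1}+x_2T_2^{-1}$ a total of $c$ times gives $(x_0+x_2)^{\underline c}$. Applying $(X^+)^a(Y^+)^b$ to this gives $x^{\underline a}\,y^{\underline b}\,(N-x-b)^{\underline c}\in V_N$. By Lemma 1,
$$B\left[\frac{(-x)_a(-y)_b(x+b-N)_c}{(-N)_{a+b+c}}\right]=X^aY^b(1-X)^c. \tag{9}$$

Apply (9) with $c=0$ to each term of (2). Since $m+n\le N$, the restriction on the sum is automatic, and the trinomial theorem gives
$$BK^N_{m,n}=\sum_{i,j}\frac{(-m)_{i+j}}{i!\,j!}(u_1X)^i(v_1Y)^j\ \sum_{k,l}\frac{(-n)_{k+l}}{k!\,l!}(u_2X)^k(v_2Y)^l=z_1^mz_2^n .$$

Since $(-N)_{m+n}=(-N)_{a+n}(a+n-N)_{m-a}$, definition (4) reads
$$\widetilde K^N_{m,n}=\sum_{a\le m,\ b\le n}\frac{(-m)_a}{a!\,\eta_1^a}\,\frac{(-n)_b}{b!\,q^b}\,\frac{(-x)_a(-y)_b(x+b-N)_{n-b}}{(-N)_{a+n}} .$$
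By (9), $B$ sends the last fraction to $X^aY^b(1-X)^{n-b}$. The binomial theorem then gives $(1-X/\eta_1)^m(1-X-Y/q)^n$. ∎

## 4. Proof of the theorem

Define $P^N_{m,n}=B^{-1}(z_1^mz_2^n)$, and use $B$ to identify $V_N$ with $\Pi_N$.

**(a)** By Lemma 1, the formulas are the rules for multiplying and differentiating monomials. The last sentence is Lemma 2.

**(b)** The Hamiltonian is $z_1\partial_1+z_2\partial_2$. Its eigenspaces are the homogeneous polynomials of each degree, and every $z_i\partial_k$ preserves them. The su(2) relations follow from
$$[z_i\partial_j,\,z_k\partial_l]=\delta_{jk}z_i\partial_l-\delta_{il}z_k\partial_j .$$
The Casimir operator multiplies $z_1^mz_2^n$, where $m+n=d$, by
$$\tfrac12m(n+1)+\tfrac12n(m+1)+\tfrac14(m-n)^2=\tfrac d2\left(\tfrac d2+1\right).$$
A nonzero invariant subspace in degree $d$ contains a monomial, because $J_3$ has simple spectrum there. The operators $z_1\partial_2$ and $z_2\partial_1$ then produce all the other monomials, which proves irreducibility.

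Finally, evaluating (7) for $X_k$ at vertex $j$ gives $\sum_iz_i[j]\gamma_{ik}=\delta_{jk}-\eta_k$. So (1) yields $\mathfrak h=\sum_{j,k}(\delta_{jk}-\eta_k)x_jT_j^{-1}T_k$, which is (5).

**(c)** Put $\langle f,g\rangle=\sum\omega\bar fg$. Since $\omega(\mathbf x)=\beta_{\mathbf x}(\eta)$, we have $\langle1,g\rangle=(Bg)(\eta)$. The first identity in (8), evaluated at $\eta$, gives
$$\langle A_i^+f,g\rangle=N\nu_i\,\langle f,A_i^-g\rangle\qquad(f\in V_{N-1},\ g\in V_N).$$
Hence $E_{ik}^*=(\nu_i/\nu_k)E_{ki}$, which proves the claims of self-adjointness. By (a),
$$N^{\underline{m+n}}\,P^N_{m,n}=(A_1^+)^m(A_2^+)^n1. \tag{10}$$
Moving these operators across the inner product gives
$$\langle P^N_{m,n},g\rangle=\frac{\nu_1^m\nu_2^n}{N^{\underline{m+n}}}\,(\partial_1^m\partial_2^nBg)(\eta).$$
Now take $Bg=z_1^{m'}z_2^{n'}$, and recall that $\eta$ is the origin.

**(d)** Rescaling a frame leaves the $\Lambda_i$ unchanged and only rescales the $P^N_{m,n}$. So we may take both frames orthonormal and equally oriented. Then, for some $\theta$,
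$$w_1=z_1\cos\theta+z_2\sin\theta,\qquad w_2=-z_1\sin\theta+z_2\cos\theta .$$
The operator $U=e^{-2\mathrm i\theta J_2}=e^{\theta(z_2\partial_1-z_1\partial_2)}$ is the substitution $z_i\mapsto w_i$. It sends $z_1^mz_2^n$ to $w_1^mw_2^n$, so it conjugates $z_i\,\partial/\partial z_i$ to $w_i\,\partial/\partial w_i$.

**(e)** The first claim follows from (a). Suppose $\kappa_1a=\kappa_2b$ with positive integers $a,b$. By symmetry assume $a\le b$, and take $I=z_1^a\partial_2^b$. If instead $\kappa_1a=-\kappa_2b$, take $I=\partial_1^a\partial_2^b$.

In either case $I$ preserves $\Pi_N$ and the eigenvalue $\kappa_1m+\kappa_2n$. It is a product of factors $z_1\partial_2$ and $\partial_i$. By Lemma 1, these are the difference operators $E_{12}$ and $(\sum_jx_jT_j^{-1})A_i^-$.

Apply a supposed relation to $z_1^mz_2^n$ with $m,n$ large. The finitely many terms $I^r(z_1^mz_2^n)$ are nonzero multiples of distinct monomials. So $F_r(m,n)=0$ for all large $m,n$, and every $F_r$ is zero.

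**(f)** The formulas (1) also act on polynomials in $\mathbf x$, and (10) exhibits $P^N_{m,n}$ as a polynomial of degree at most $m+n$. By (9) with $c=0$, a polynomial in $x,y$ of degree at most $N$ is determined by its values on the lattice. So the identifications with (2) and (4) hold as polynomials.

Put $\varepsilon=(2N)^{-1/2}$. By (6), the point $\mathbf x\pm e_j$ at level $N\pm1$ has coordinates
$$\sqrt{N/(N\pm1)}\,\big(s_k\pm\varepsilon z_k[j]\big)=s_k\pm\varepsilon z_k[j]+O(\varepsilon^2).$$
Hence, coefficientwise for each polynomial $F(s_1,s_2)$,
$$T_j^{\pm1}F=F\pm\varepsilon\sum_kz_k[j]\,\partial_{s_k}F+O(\varepsilon^2).$$
Insert this in (1), and use
$$\varepsilon\sum_jz_i[j]x_j=s_i,\qquad 2\varepsilon^2x_j=\eta_j+O(\varepsilon),\qquad (z_i,1)=0,\qquad(z_i,z_k)=\delta_{ik}.$$
The result is
$$2\varepsilon A_i^+F=(2s_i-\partial_{s_i})F+O(\varepsilon),\qquad (2\varepsilon)^{-1}A_i^-F=\tfrac12\partial_{s_i}F+O(\varepsilon).$$
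Here $N$ is the level of the output. Changing $N$ by one in the prefactors does not affect the estimates.

On polynomials of bounded degree these are limits of matrices of fixed size, so they can be composed. This gives the limit of $E_{ik}$. By (10) it also gives
$$\sqrt{2^{m+n}N^{\underline{m+n}}}\;P^N_{m,n}=(2s_1-\partial_{s_1})^m(2s_2-\partial_{s_2})^n1+O(\varepsilon).$$
Since $H_m(s)=(2s-\partial_s)^m1$, the proof is complete. ∎

## 5. Conversion to the parameters of [1]

This section checks that the objects above are those of [1].

We used $\eta_j>0$ only to obtain real frames and a Hilbert space. For complex parameters with $\eta_j\ne0$, $\eta_1\ne1$ and $\nu_i\ne0$, the same proofs give all the identities and limits. One then uses bilinear forms, any choice of $\sqrt{\nu_i}$, and a complex angle $\theta$.

**The frame.** Put $p_{ij}=p_i+p_j$, $S=p_1+p_2+p_3+p_4$ and $D=p_1p_4-p_2p_3$. The parameters of [1] are
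$$u_1=\frac{p_{12}p_{13}}{p_1S},\quad v_1=\frac{p_{13}p_{34}}{p_3S},\quad u_2=\frac{p_{12}p_{24}}{p_2S},\quad v_2=\frac{p_{24}p_{34}}{p_4S},$$
$$\eta_1=\frac{p_1p_2S}{p_{12}p_{13}p_{24}},\qquad \eta_2=\frac{p_3p_4S}{p_{34}p_{13}p_{24}}.$$
The three sums in (3) equal $(p_2+p_4)/p_{24}$, $(p_1+p_3)/p_{13}$ and $(p_{12}+p_{34})/S$, so (3) holds. Substitution gives, for $j=0,1,2$,
$$(z_1[j])=\Big(1,\frac D{p_1S},\frac{-D}{p_3S}\Big),\qquad \nu_1=\frac{D^2}{p_1p_3p_{24}S},\qquad (\gamma_{1j})=\frac{p_1p_3S}{p_{13}D}\Big(\frac D{p_{12}p_{34}},\frac{p_2}{p_{12}},\frac{-p_4}{p_{34}}\Big),$$
$$(z_2[j])=\Big(1,\frac{-D}{p_2S},\frac D{p_4S}\Big),\qquad \nu_2=\frac{D^2}{p_2p_4p_{13}S},\qquad (\gamma_{2j})=\frac{p_2p_4S}{p_{24}D}\Big(\frac D{p_{12}p_{34}},\frac{-p_1}{p_{12}},\frac{p_3}{p_{34}}\Big).$$

**The Rahman operators.** In the coordinates $(x,y)$, the shift $T_0$ changes only $N$. So $T_1-T_0$ and $T_2-T_0$ are the forward differences $\Delta_x$ and $\Delta_y$. Since $\sum_j\gamma_{ij}=0$, the operators (1) acting on $V_N$ are
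$$A_i^+=z_i[1]\,xT_x^{-1}+z_i[2]\,yT_y^{-1}+(N+1-x-y),\qquad A_i^-=\gamma_{i1}\Delta_x+\gamma_{i2}\Delta_y .$$
For $i=1,2$ these are the ladder operators labelled $R,L$ in [1]. Their product is
$$\Lambda_i=\sum_{j\ne k}z_i[j]\,\gamma_{ik}\,x_j\,(T_j^{-1}T_k-1).$$
Its six terms are those of the seven-point operator $\Lambda_i^N$ of [1].

The terms with $\{j,k\}=\{1,2\}$ agree in $p_{13}\Lambda_1$ and $p_{24}\Lambda_2$. Thus $\kappa_1\Lambda_1+\kappa_2\Lambda_2$ has only nearest-neighbour terms exactly when $\kappa_1/\kappa_2=-p_{13}/p_{24}$. In [1], $\kappa_i=\omega_i^2$.

**The Tratnik operators.** These are $\mathcal L_1=\mathfrak h$ and $\mathcal L_2=w_2\,\partial/\partial w_2$. Since $\partial/\partial w_2=-q\,\partial_Y$, we have $\mathcal L_2=-q\,w_2^+\Delta_y$, which shifts only $y$.

The function $p_1z_1+p_2z_2$ vanishes at $\eta$ and at vertex $1$, so it is a multiple of $w_2$. The vector field $\frac{p_4}{p_{24}}\partial_1+\frac{p_3}{p_{13}}\partial_2$ annihilates $X$, by the values of $\gamma_{11}$ and $\gamma_{21}$. So it is a multiple of $\partial/\partial w_2$. Normalizing by $\mathcal L_2w_2=w_2$ gives the formula of [1]:
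$$\mathcal L_2=\ell\,\big(p_1A_1^++p_2A_2^+\big)\Big(\frac{p_4}{p_{24}}A_1^-+\frac{p_3}{p_{13}}A_2^-\Big),\qquad \ell^{-1}=\frac{p_1p_4}{p_{24}}+\frac{p_2p_3}{p_{13}}.$$
In the unnormalized Rahman frame, it follows that $\frac12\mathcal L_1-\mathcal L_2=aJ_1+bJ_2+cJ_3$ with
$$a=-\ell\Big(\frac{p_2p_4}{p_{24}}+\frac{p_1p_3}{p_{13}}\Big),\qquad b=\mathrm i\ell\Big(\frac{p_2p_4}{p_{24}}-\frac{p_1p_3}{p_{13}}\Big),\qquad c=2\ell\,\frac{p_2p_3}{p_{13}}-1 .$$
This operator has eigenvalues $\pm\frac12$ on linear forms, so $a^2+b^2+c^2=1$.

**The limit.** Normalize the Rahman frame to $z_i/\sigma_i$, where
$$\sigma_1=-D/\sqrt{p_1p_3p_{24}S},\qquad \sigma_2=-D/\sqrt{p_2p_4p_{13}S}.$$
Then (6) is the change of variables of [1], with $(s_1,s_2)=(s,t)$, and the scaled polynomial in (f) is their $\widehat K^N_{m,n}$. The $s_i$ depend linearly on the frame. So the scaled Tratnik polynomials tend to Hermite products in the coordinates rotated by $\theta$.

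**Misprints.** Our $J_1,J_2,J_3$ are the $J_X,J_Y,J_Z$ of [1]. A comparison with the arXiv text of [1] needs the following corrections there.

- The signs of $J_Y$ and of $a$ must be reversed.
- The square root in $c_3$ must be the one in $c_1$.
- A plus sign is missing at the start of the second line of $\Lambda_2^N$.
- The superscript $N$ of a raising operator must always be the level on which it acts.

## References

1. H. Miki, S. Post, L. Vinet, A. Zhedanov, *A superintegrable finite oscillator in two dimensions with SU(2) symmetry*, J. Phys. A 46 (2013) 125207; arXiv:1208.4142.
2. M. R. Hoare, M. Rahman, *A probabilistic origin for a new class of bivariate polynomials*, SIGMA 4 (2008) 089.
3. M. V. Tratnik, *Some multivariable orthogonal polynomials of the Askey tableau: discrete families*, J. Math. Phys. 32 (1991) 2337–2342.
4. P. Iliev, P. Terwilliger, *The Rahman polynomials and the Lie algebra $\mathfrak{sl}_3(\mathbb C)$*, Trans. Amer. Math. Soc. 364 (2012) 4225–4238.
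5. J. S. Geronimo, P. Iliev, *Bispectrality of multivariable Racah–Wilson polynomials*, Constr. Approx. 31 (2010) 417–457.
6. V. X. Genest, L. Vinet, A. Zhedanov, *The multivariate Krawtchouk polynomials as matrix elements of the rotation group representations on oscillator states*, J. Phys. A 46 (2013) 505203; arXiv:1306.4256.
7. R. C. Griffiths, *Orthogonal polynomials on the multinomial distribution*, Austral. J. Statist. 13 (1971) 27–35.
8. H. Mizukawa, H. Tanaka, *$(n+1,m+1)$-hypergeometric functions associated to character algebras*, Proc. Amer. Math. Soc. 132 (2004) 2613–2618.
9. P. Diaconis, R. Griffiths, *An introduction to multivariate Krawtchouk polynomials and their applications*, J. Statist. Plann. Inference 154 (2014) 39–53; arXiv:1309.0112.
10. P. Feinsilver, *Krawtchouk–Griffiths systems II: as Bernoulli systems*, arXiv:1612.00588.
11. P. Iliev, *A Lie-theoretic interpretation of multivariate hypergeometric polynomials*, Compos. Math. 148 (2012) 991–1002; arXiv:1101.1683.
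12. P. Iliev, Y. Xu, *Hahn polynomials on polyhedra and quantum integrability*, arXiv:1707.03843.
13. J. Gaboriaud, V. X. Genest, J. Lemieux, L. Vinet, *A superintegrable discrete oscillator and two-variable Meixner polynomials*, arXiv:1502.07293.
14. G. G. Lorentz, *Bernstein Polynomials*, University of Toronto Press, 1953.
15. Yu. Smirnov, A. Turbiner, *Lie algebraic discretization of differential equations*, Mod. Phys. Lett. A 10 (1995) 1795–1802.
16. Y. Xu, *Hahn, Jacobi, and Krawtchouk polynomials of several variables*, arXiv:1309.1510.
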